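\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dd}{\partial\bar\partial}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\bf Harmonic metrics, the $\C^*$--action on Higgs bundles\\[2mm]
and the Nevanlinna class}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{12cm}
{\bf Abstract.} {\small On a compact Riemann surface, the theorem of Hitchin and Simpson implies that a Higgs bundle $(E,\theta)$ has a harmonic metric if and only if $(E,t\theta)$, $t\in\C^*$, has one. Li and Mochizuki conjectured that this remains true on noncompact surfaces. We prove their conjecture for all surfaces and all ranks, with a sharp pointwise bound for the change of the metric. On the unit disk we also determine the analytic functions which may take the place of the constant $t$. They are exactly the functions of the Nevanlinna class. The proofs carry Kraus' treatment of the Gauss curvature equation over to Hitchin's equation. The same method gives a negative answer to the question of Li and Mochizuki on uniqueness in the Hitchin section.}
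\end{minipage}
\end{center}

\section{Introduction}

A Higgs bundle $(E,\theta)$ on a Riemann surface $X$ consists of a holomorphic vector bundle $E$ and a holomorphic one--form $\theta$ with values in $\End E$. In a local coordinate $z$ and a holomorphic frame we have $\theta=A\,dz$, and a Hermitian metric is a smooth positive definite matrix function $h$ with $|v|_h^2=v^*hv$. The metric is called harmonic if it solves Hitchin's equation
\begin{equation}\label{eq:hitchin}
\bar\partial\big(h^{-1}\partial h\big)=[A,A^{*h}]\,,\qquad A^{*h}=h^{-1}A^*h\,,
\end{equation}
where $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$. The triple $(E,\theta,h)$ is then a harmonic bundle. It encodes an equivariant harmonic map from the universal cover of $X$ to a symmetric space.

Our subject is the effect of rescaling $\theta$ on the solvability of (\ref{eq:hitchin}). For compact surfaces the answer is contained in the theorem of Hitchin \cite{Hit} and Simpson \cite{Sim88}.

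\begin{known}\label{thm:HS}
For a Higgs bundle $(E,\theta)$ on a compact Riemann surface, the conditions below are equivalent.
\begin{itemize}
\item[(a)] $(E,\theta)$ has a harmonic metric.
\item[(b)] $(E,\theta)$ is polystable of degree zero.
\item[(c)] $(E,t\theta)$ has a harmonic metric for every $t\in\C^*$.
\end{itemize}
\end{known}

The resulting action of $\C^*$ is a basic tool of nonabelian Hodge theory \cite{Sim92}. The passage from (a) to (c) goes through (b), and the same route is open for tame and wild Higgs bundles on punctured compact surfaces \cite{BB,Moc21,Sim90}. These theories do not cover the unit disk, surfaces of infinite type, or Higgs fields with essential singularities.

Li and Mochizuki proved existence in two further cases: for generically regular semisimple Higgs fields with a symmetric pairing \cite{LM1}, and for the Hitchin section on hyperbolic surfaces \cite{LM2}; see also Fujioka \cite{Fuj}. Both classes are invariant under scaling. On this evidence they conjectured that (a) implies (c) on every noncompact surface \cite[\S1.4, no.~4]{LM2}. Dai and Li \cite{DL2} later treated the limit $t\to\infty$ for generically regular nilpotent fields. We prove the conjecture in full.

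\begin{theorem}\label{thm:main}
Let $(E,\theta)$ be a Higgs bundle of rank $r$ on any Riemann surface $X$ and let $t\in\C^*$. Then $(E,\theta)$ has a harmonic metric if and only if $(E,t\theta)$ has one.

More precisely, for every harmonic metric $h$ of $(E,\theta)$ there is a harmonic metric $h_t$ of $(E,t\theta)$ with $\det h_t=\det h$ such that the eigenvalues $s_1\ge\dots\ge s_r$ of $h^{-1}h_t$ satisfy
\begin{equation}\label{eq:sharp}
s_1\cdots s_j\le\max\{|t|,|t|^{-1}\}^{\,j(r-j)},\qquad 1\le j\le r-1\,,
\end{equation}
at every point of $X$. None of these bounds can be improved.
\end{theorem}

On a noncompact surface one may also multiply $\theta$ by a nonconstant analytic function. For the unit disk $\D$ we can say exactly which functions are allowed. Let ${\cal N}$ be the Nevanlinna class. It consists of the analytic functions $f$ on $\D$ for which $\log^+|f|$ has bounded circular means, or equivalently, which are quotients of bounded analytic functions.

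\begin{theorem}\label{thm:nev}
For an analytic function $f\not\equiv0$ on $\D$, the conditions below are equivalent.
\begin{itemize}
\item[(a)] $f\in{\cal N}$.
\item[(b)] A Higgs bundle $(E,\theta)$ on $\D$, of any rank, has a harmonic metric if and only if $(E,f\theta)$ has one.
\item[(c)] If a Higgs bundle $(E,\theta)$ of rank three on $\D$ has a harmonic metric, then so does $(E,f\theta)$.
\end{itemize}
\end{theorem}

Two comments may help to place these results. First, Theorem \ref{thm:main} assumes nothing about the growth, the energy or the Jordan type of $\theta$, and its proof on noncompact surfaces uses no notion of stability. Second, the estimate (\ref{eq:sharp}) appears to be new for $r\ge3$ even on compact surfaces. The closest work known to us is that of Dai and Li \cite{DL1} on cyclic Higgs bundles and that of Hu \cite{Hu} on stable Higgs bundles of rank two. Both prove, on compact surfaces, that the energy density grows pointwise along $\C^*$--orbits. Hu does so by studying the eigenvalues of the $t$--derivative of $h_t$.

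\subsection*{From the Gauss curvature equation to Hitchin's equation}

For $A=\left(\begin{smallmatrix}0&\gamma\\0&0\end{smallmatrix}\right)$ and $h=\diag(e^u,e^{-u})$, equation (\ref{eq:hitchin}) becomes the Gauss curvature equation
\begin{equation}\label{eq:gauss}
\Delta u=4\,|\gamma|^2e^{2u}\,.
\end{equation}
Kraus \cite[Theorem 1.3]{Kra} showed that (\ref{eq:gauss}) is solvable on $\D$ exactly when $\gamma$ is a zero--free analytic function times a function in the Bergman space ${\cal A}_1^2$. This space consists of the analytic functions which are square integrable against the weight $1-|z|^2$. Her existence proof combines two ideas. One solves Dirichlet problems on an exhaustion and uses a Green potential to keep the solutions from degenerating. One also removes an unwanted factor of $\gamma$ by moving it into the unknown $u$. This is how she handles the derivatives of Nevanlinna functions.

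The first idea has known counterparts for vector bundles, see Ni and Ren \cite{NR} and \cite[\S6]{LM2}. The second is a change of frame, and it breaks down in rank three even for constant factors. For example,
\[
A=\begin{pmatrix}0&z&1\\0&0&z\\0&0&0\end{pmatrix}
\]
satisfies $z^{-2}A^2=A$ at the origin, so it is not holomorphically similar to $tA$ for any $t\ne1$.

We move the factor into the potential instead. To this end we measure the distance between two metrics with the same determinant by
\begin{equation}\label{eq:delta}
\delta(h,k)=\max_{1\le j\le r-1}\frac{\log(s_1\cdots s_j)}{j(r-j)}\,,
\end{equation}
where $s_1\ge\dots\ge s_r$ are the eigenvalues of $h^{-1}k$. The central observation is this: {\it if $h$ is harmonic for $\theta$ and $k$ is harmonic for $f\theta$, then $\delta(h,k)$ is subharmonic wherever it exceeds $|\log|f||$}. Any superharmonic majorant of $|\log|f||$ can therefore do the work of Kraus' Green potential. For constant $f$ such a majorant exists on every surface.

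The weights $j(r-j)$ are familiar from maximum principles for Toda systems, where they are attached to a fixed holomorphic flag \cite{DL2,Li,LM2}. Here the flag is formed by eigenspaces of $h^{-1}k$ and is chosen anew at each point. The argument is in the spirit of Weinberger's invariant convex sets \cite{Wei}, and the shape of the balls of $\delta$ was suggested by a condition of Dupuis and Ishii \cite{DI} for the Skorokhod problem.

\subsection*{Uniqueness in the Hitchin section}

For a Higgs bundle in the Hitchin section on a noncompact hyperbolic surface $X$, Li and Mochizuki construct a harmonic metric which is compatible with the natural pairing and weakly dominates the metric $h_X$ induced by the hyperbolic metric. The definitions are recalled in Section \ref{sec:unique}. They prove that such a metric is unique when the defining differentials are bounded \cite[Theorems 1.5 and 1.6]{LM2}, and they ask for uniqueness without this assumption \cite[\S1.4, no.~2]{LM2}. In rank two it holds, since domination implies completeness, cf.~\cite[Remark 1.2]{LM2}. In all higher ranks it fails.

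\begin{theorem}\label{thm:unique}
For every $r\ge3$ there is a Higgs bundle of rank $r$ in the Hitchin section on $\D$, with $r$ distinct eigenvalues at each point, which has uncountably many compatible harmonic metrics weakly dominating $h_{\D}$. No two of them are mutually bounded.
\end{theorem}

Without the domination requirement, nonuniqueness was observed in \cite{LM1}.

\medskip

The paper is arranged as follows. Section \ref{sec:metrics} collects the facts we quote and studies the distance $\delta$. Section \ref{sec:existence} contains the existence theorem on which all our results rest. Theorem \ref{thm:unique} is proved in Section \ref{sec:unique}. In Section \ref{sec:final} we prove Theorems \ref{thm:main} and \ref{thm:nev}, along with the following consequence. We call $X$ parabolic if every subharmonic function on $X$ which is bounded above is constant. This includes compact surfaces with or without finitely many punctures.

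\begin{corollary}\label{cor:action}
Let $X$ be parabolic. Then $t\cdot(E,\theta,h)=(E,t\theta,h_t)$ defines an action of $\C^*$ on the set of isomorphism classes of all harmonic bundles of rank $r$ on $X$. For $m\ge r-1$, the norm $|(t\theta)^m|_{h_t}$ is at each point a nondecreasing function of $|t|$.
\end{corollary}

For $r=2$, $m=1$ and compact $X$ this recovers the monotonicity found by Hu.

\medskip

Throughout, surfaces are connected, $r\ge2$, and $c_j=j(r-j)$ for $0\le j\le r$. Endomorphisms carry the Hilbert--Schmidt norm, $\pi^\perp=I-\pi$ for a projection $\pi$, and $\sigma$ is area measure. Two metrics $h,k$ are mutually bounded if $h/M\le k\le Mh$ for some constant $M$. Note that $\dd=\Delta/4$.

\section{Hermitian metrics on Higgs bundles}\label{sec:metrics}

\subsection{Curvature}

Put $R_h=\bar\partial(h^{-1}\partial h)$ and $\nabla_hv=\partial v+h^{-1}(\partial h)v$. Since $\tr R_h=\dd\log\det h$, the determinant of a harmonic metric is flat. A holomorphic section $v$ satisfies $\partial|v|_h^2=\langle\nabla_hv,v\rangle_h$ and $\dd|v|_h^2=|\nabla_hv|_h^2+\langle R_hv,v\rangle_h$. By the Cauchy--Schwarz inequality,
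\begin{equation}\label{eq:log}
\dd\log|v|_h^2\ge\frac{\langle R_hv,v\rangle_h}{|v|_h^2}
\end{equation}
where $v\neq0$, with equality at points where $\nabla_hv=0$.

We shall apply (\ref{eq:log}) to $\bigwedge^jE$, on which $R_h$ acts as a derivation. If $v(x)$ is the exterior product of a basis of a subspace of $E_x$, and $\pi$ is the $h$--orthogonal projection onto this subspace, then the right side of (\ref{eq:log}) equals $\tr(\pi R_h)$ at $x$. For every $h$--orthogonal projection $\pi$ and every endomorphism $A$,
\begin{equation}\label{eq:proj}
\tr\big(\pi[A,A^{*h}]\big)=|\pi A\pi^\perp|_h^2-|\pi^\perp A\pi|_h^2\,.
\end{equation}

The next lemma is standard.

\begin{lemma}\label{lem:commute}
Let $h$ be harmonic for $\theta$ and let $N$ be a nowhere vanishing holomorphic endomorphism commuting with $\theta$. Then $\log|N|_h$ is subharmonic.
\end{lemma}

\pf{Proof} On $\End E$ the curvature acts by the commutator. The Jacobi identity gives $[R_h,N]=[A,[A^{*h},N]]$, so $\langle[R_h,N],N\rangle_h=|[A^{*h},N]|_h^2\ge0$. Now use (\ref{eq:log}). \eop

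\subsection{The Dirichlet problem and a priori estimates}

We rely on four known results.

\begin{known}\label{thm:facts}
Let $(E,\theta)$ be a Higgs bundle of rank $r$ on $X$.
\begin{itemize}
\item[(a)] {\rm(\cite{Don}, \cite[Proposition 2.1]{LM2})} Let $Y\subset X$ be a relatively compact domain with smooth nonempty boundary and let $h$ be a Hermitian metric on $E$. There is a unique harmonic metric on $Y$ which is continuous on $\overline Y$ and equals $h$ on $\partial Y$.
\item[(b)] {\rm(\cite[Proposition 2.4]{LM2})} Let $(X_n)$ be an exhaustion of $X$ by such domains and let $k_n$ be harmonic on $X_n$. If $k_n$ and $k_n^{-1}$ are uniformly bounded on each compact set, then a subsequence converges smoothly on compact sets to a harmonic metric on $X$.
\item[(c)] {\rm(Simpson's main estimate, \cite[Proposition 2.1]{Moc16})} If $k$ is harmonic on a disk $|z-z_0|<\rho$ on which the eigenvalues of $A$ have modulus at most $M$, then $|A(z_0)|_k\le C_r(M+1/\rho)$, where $C_r$ depends only on $r$.
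\item[(d)] {\rm(\cite[Lemma 3.1]{Sim88})} If $k$ and $k'$ are harmonic and $s=k^{-1}k'$, then
\[
\dd\tr s=|(\bar\partial s)s^{-1/2}|_k^2+|[A,s]s^{-1/2}|_k^2\,.
\]
\end{itemize}
\end{known}

Part (d) has the following well--known consequence.

\begin{lemma}\label{lem:parabolic}
Let $X$ be parabolic and let $k,k'$ be mutually bounded harmonic metrics of $(E,\theta)$. Then $s=k^{-1}k'$ is holomorphic and commutes with $\theta$, and $(E,\theta,k)$ is isomorphic to $(E,\theta,k')$.
\end{lemma}

\pf{Proof} The function $\tr s$ is bounded and subharmonic, hence constant. Thus $\bar\partial s=0$ and $[A,s]=0$. The characteristic polynomial of $s$ has real holomorphic coefficients, so the eigenvalues of $s$ are constant. Therefore $s^{1/2}$ is a polynomial in $s$ with constant coefficients, and it is the required isomorphism. \eop

\subsection{A distance between Hermitian metrics}

Let $h$ and $k$ be Hermitian metrics with $\det h=\det k$. Let $\xi_1\ge\dots\ge\xi_r$ be the logarithms of the eigenvalues of $h^{-1}k$, and put $\Lambda_j=\Lambda_j(h,k)=\xi_1+\dots+\xi_j$. Then $\Lambda_0=\Lambda_r=0$ and
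\begin{equation}\label{eq:max}
\Lambda_j(x)=\max_{0\ne v\in\bigwedge^jE_x}\log\frac{|v|_k^2}{|v|_h^2}\,.
\end{equation}
The function $\delta(h,k)=\max_{0<j<r}\Lambda_j/c_j$ from (\ref{eq:delta}) is continuous and nonnegative on $X$. It satisfies the triangle inequality by (\ref{eq:max}). It is symmetric because $\Lambda_j(k,h)=\Lambda_{r-j}(h,k)$. Since $\xi_1=\Lambda_1$ and $\xi_r=-\Lambda_{r-1}$, we also have
\begin{equation}\label{eq:twosided}
e^{-(r-1)\delta(h,k)}\,h\le k\le e^{(r-1)\delta(h,k)}\,h\,.
\end{equation}

The weights $c_j$ are chosen so that the spectrum of $h^{-1}k$ has a definite gap at any index where the maximum is attained. This yields the main lemma.

\begin{lemma}\label{lem:key}
Let $k$ be harmonic for $\theta$ and let $h$ be any Hermitian metric with $\det h=\det k$. Let $x\in X$ and $d=\delta(h,k)(x)$. Then there are an $h$--orthogonal projection $\pi$ of $E_x$, of some rank $j$ with $0<j<r$, and a smooth function $\psi\le\delta(h,k)$ near $x$ with $\psi(x)=d$, such that at $x$
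\begin{equation}\label{eq:key}
c_j\,\dd\psi\ge e^{2d}\,|\pi A\pi^\perp|_h^2-e^{-2d}\,|\pi^\perp A\pi|_h^2-\tr(\pi R_h)\,.
\end{equation}
\end{lemma}

\pf{Proof} Choose $j$ with $0<j<r$ and $\Lambda_j(x)=c_jd$. We have $\Lambda_i(x)\le c_id$ for all $0\le i\le r$, and $2c_j-c_{j-1}-c_{j+1}=2$. Hence, at $x$,
\begin{equation}\label{eq:gap}
\xi_a-\xi_b\ge\xi_j-\xi_{j+1}=2\Lambda_j-\Lambda_{j-1}-\Lambda_{j+1}\ge2d\qquad\text{for }a\le j<b\,.
\end{equation}

Let $e_1,\dots,e_r$ be an $h$--orthonormal basis of $E_x$ which is $k$--orthogonal, with $|e_a|_k^2=e^{\xi_a}$. Let $\pi$ be the coordinate projection onto the span of $e_1,\dots,e_j$. It is orthogonal for both metrics. Choose a local holomorphic section $v$ of $\bigwedge^jE$ with $v(x)=e_1\wedge\dots\wedge e_j$ and $\nabla_hv(x)=0$, and put
\[
\psi=\frac1{c_j}\log\frac{|v|_k^2}{|v|_h^2}\,.
\]
By (\ref{eq:max}), $\psi\le\delta(h,k)$ with equality at $x$. We use (\ref{eq:log}) as an inequality for $k$ and as an equality for $h$, and obtain
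\[
c_j\,\dd\psi(x)\ge\tr(\pi R_k)-\tr(\pi R_h)\,.
\]
Write $A(x)e_b=\sum_aA_{ab}e_a$. Since $k$ is harmonic, (\ref{eq:proj}) for the metric $k$ gives
\[
\tr(\pi R_k)=\sum_{a\le j<b}\Big(e^{\xi_a-\xi_b}|A_{ab}|^2-e^{\xi_b-\xi_a}|A_{ba}|^2\Big)\,.
\]
By (\ref{eq:gap}) this is at least $e^{2d}|\pi A\pi^\perp|_h^2-e^{-2d}|\pi^\perp A\pi|_h^2$. \eop

\section{On the existence problem for noncompact surfaces}\label{sec:existence}

\subsection{Results}

In this section $X$ is noncompact. Lemma \ref{lem:key} suggests a notion of approximate solution which admits a multiplicative error as well as an additive one.

\begin{definition}\label{def:almost}
Let $\ell:X\to[0,+\infty]$ be continuous and let $\kappa\,|dz|^2$ be a continuous nonnegative density on $X$. A Hermitian metric $h$ with flat determinant is almost harmonic of type $(\ell,\kappa)$ for $\theta$ if
\begin{equation}\label{eq:almost}
\tr(\pi R_h)\le e^{2\ell}\,|\pi A\pi^\perp|_h^2-e^{-2\ell}\,|\pi^\perp A\pi|_h^2+\kappa
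\end{equation}
at every point where $\ell<+\infty$ and for every $h$--orthogonal projection $\pi$ at that point.
\end{definition}

By (\ref{eq:proj}), a harmonic metric is of type $(0,0)$.

A symmetric pairing of $(E,\theta)$ is a nondegenerate holomorphic symmetric bilinear form $C$ on $E$ for which $\theta$ is self--adjoint. A metric is compatible with $C$ if the isomorphism $E\to E^*$ given by $C$ is an isometry.

\begin{theorem}\label{thm:exist}
Let $h$ be almost harmonic of type $(\ell,\kappa)$ for $\theta$. Suppose that $\ell$ has a superharmonic majorant $L\not\equiv+\infty$, and that there is a $C^2$--function $P\ge0$ on $X$ with $\dd P\le-\kappa$. Then $(E,\theta)$ has a harmonic metric $k$ with
\[
\det k=\det h\qquad\text{and}\qquad\delta(h,k)\le L+P\,.
\]
If $h$ is compatible with a symmetric pairing of $(E,\theta)$, then $k$ can be chosen compatible with it too.
\end{theorem}

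On the disk we shall take for $P$ the Green potential
\begin{equation}\label{eq:green}
P(z)=\frac2\pi\iint_{\D}\log\left|\frac{1-\bar\zeta z}{z-\zeta}\right|\kappa(\zeta)\,d\sigma_\zeta\,.
\end{equation}
It is finite if $\kappa$ is locally bounded and $(1-|z|^2)\kappa$ is integrable. In that case it is of class $C^2$, with $\dd P=-\kappa$, on any open set where $\kappa$ is locally H\"older continuous.

The case $\ell=0$ of Theorem \ref{thm:exist} is the bundle version of \cite[Theorem 3.1\,(1)]{Kra} and is essentially known \cite{NR}. The next two results need $\ell\not\equiv0$.

\begin{corollary}\label{cor:mult}
Let $h$ be a harmonic metric of $(E,\theta)$. Let $f\not\equiv0$ be a meromorphic function on $X$ such that $f\theta$ is holomorphic and $|\log|f||$ has a superharmonic majorant $L\not\equiv+\infty$. Then $(E,f\theta)$ has a harmonic metric $k$ with $\det k=\det h$ and $\delta(h,k)\le L$.
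\end{corollary}

\begin{corollary}\label{cor:bergman}
Let $A$ be an analytic $r\times r$ matrix on $\D$ whose off--diagonal entries belong to ${\cal A}_1^2$. Then $(\D\times\C^r,A\,dz)$ has a harmonic metric.
\end{corollary}

The diagonal entries in Corollary \ref{cor:bergman} may grow arbitrarily fast. This freedom is essential for Theorem \ref{thm:nev}.

\subsection{Proof of Theorem \ref{thm:exist}}

We first turn Lemma \ref{lem:key} into a statement about subharmonic functions.

\begin{lemma}\label{lem:sub}
Let $h$ be almost harmonic of type $(\ell,\kappa)$ for $\theta$, and let $P$ be a $C^2$--function with $\dd P\le-\kappa$. Let $k$ be harmonic for $\theta$ on an open set $Y$, with $\det k=\det h$. Then $\delta(h,k)-P$ is subharmonic on the open set $\Omega=\{x\in Y:\delta(h,k)(x)>\ell(x)\}$.
\end{lemma}

\pf{Proof} Let $x\in\Omega$ and take $d,\pi,j,\psi$ from Lemma \ref{lem:key}. By (\ref{eq:key}) and (\ref{eq:almost}) we have at $x$
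\[
c_j\,\dd\psi\ge\big(e^{2d}-e^{2\ell}\big)|\pi A\pi^\perp|_h^2+\big(e^{-2\ell}-e^{-2d}\big)|\pi^\perp A\pi|_h^2-\kappa\ge-\kappa\,.
\]
As $c_j\ge1$, it follows that $\dd(\psi-P)(x)\ge0$. The function $\psi-P$ touches the continuous function $w=\delta(h,k)-P$ from below at $x$. Hence
\[
\liminf_{\rho\to0}\frac1{\rho^2}\bigg(\frac1{2\pi}\int_0^{2\pi}w(x+\rho e^{i\varphi})\,d\varphi-w(x)\bigg)\ge0\,.
\]
Since this holds at every $x\in\Omega$, the Blaschke--Privalov criterion shows that $w$ is subharmonic. \eop

\pf{Proof of Theorem \ref{thm:exist}} Let $(X_n)$ be an exhaustion of $X$ by relatively compact domains with smooth boundary. Let $k_n$ be the harmonic metric on $X_n$ with boundary values $h$, see Theorem \ref{thm:facts}\,(a). The function $\log(\det k_n/\det h)$ is harmonic and vanishes on $\partial X_n$, so $\det k_n=\det h$. Put $\delta_n=\delta(h,k_n)$.

By Lemma \ref{lem:sub}, the function $\delta_n-P-L$ is subharmonic on the set $\Omega_n=\{x\in X_n:\delta_n(x)>\ell(x)\}$, and it is at most $\delta_n-\ell$. At each point of $\partial\Omega_n$ we have $\delta_n\le\ell$; this includes the points on $\partial X_n$, where $\delta_n=0$. The maximum principle gives $\delta_n\le L+P$ on $\Omega_n$. Outside $\Omega_n$ we have $\delta_n\le\ell\le L$. Thus
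\begin{equation}\label{eq:apriori}
\delta(h,k_n)\le L+P\qquad\text{on }X_n\,.
\end{equation}

Since $L$ need not be locally bounded, one more step is needed before we pass to the limit. Fix $m$ and let $n\ge m$. Lemma \ref{lem:sub}, applied to $k_m$ with $\ell=\kappa=P=0$, shows that the nonnegative continuous function $\delta(k_m,k_n)$ is subharmonic where it is positive. It is therefore subharmonic on $X_m$. By (\ref{eq:apriori}) it is dominated by the locally integrable function $2(L+P)$. The submean inequality now bounds it on compact subsets of $X_m$, uniformly in $n$.

In view of (\ref{eq:twosided}), Theorem \ref{thm:facts}\,(b) applies. A subsequence of $(k_n)$ converges to a harmonic metric $k$ on $X$, which has determinant $\det h$ and inherits (\ref{eq:apriori}).

Finally, let $h$ be compatible with a symmetric pairing $C$. The dual metric of $k_n$ is harmonic for the transposed Higgs field on $E^*$. Its pullback by $C$ is thus harmonic for $\theta$, and it has boundary values $h$. By uniqueness in Theorem \ref{thm:facts}\,(a) this pullback is $k_n$. So every $k_n$, and hence $k$, is compatible with $C$. \eop

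\subsection{Proof of Corollary \ref{cor:mult} and Corollary \ref{cor:bergman}}

\pf{Proof of Corollary \ref{cor:mult}} Write $f\theta=B\,dz$. Away from the zeros and poles of $f$, (\ref{eq:proj}) gives
\[
\tr(\pi R_h)=|f|^{-2}\,|\pi B\pi^\perp|_h^2-|f|^{-2}\,|\pi^\perp B\pi|_h^2\,.
\]
Hence $h$ is almost harmonic of type $(|\log|f||,0)$ for $f\theta$. Apply Theorem \ref{thm:exist} with $P=0$. \eop

\pf{Proof of Corollary \ref{cor:bergman}} Write $A=D+B$, where $D$ is the diagonal part, and let $h=I$, so that $R_h=0$. Since $D$ is normal, (\ref{eq:proj}) shows that $|\pi D\pi^\perp|=|\pi^\perp D\pi|$ for every orthogonal projection $\pi$. Therefore $|\pi^\perp A\pi|\le|\pi A\pi^\perp|+2|B|$, and so
\[
2\,|\pi A\pi^\perp|^2-\tfrac12\,|\pi^\perp A\pi|^2+4|B|^2\ge0\,.
\]
Thus $h$ is almost harmonic of type $(\frac12\log2,\,4|B|^2)$. By hypothesis the potential (\ref{eq:green}) of $\kappa=4|B|^2$ is finite, and Theorem \ref{thm:exist} applies. \eop

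\section{Weakly dominating metrics in the Hitchin section}\label{sec:unique}

We recall the setting of \cite{LM2} for a hyperbolic plane domain $X$ with hyperbolic density $\lambda_X$. Let $q=(q_2,\dots,q_r)$ be analytic functions on $X$, regarded as differentials $q_j\,dz^j$. The associated Higgs bundle has the frame $e_a=dz^{(r+1-2a)/2}$, $1\le a\le r$. Its Higgs field $A(q)\,dz$ and its symmetric pairing $C$ are given by
\[
A(q)e_a=e_{a+1}+\sum_{j=2}^aq_j\,e_{a-j+1}\,,\qquad
C(e_a,e_b)=\begin{cases}1,&a+b=r+1,\\0,&\text{otherwise,}\end{cases}
\]
where $e_{r+1}=0$. Compatible metrics have determinant one in this frame. For a metric $k$ put
\[
v_j(k)=\log|e_1\wedge\dots\wedge e_j|_k^2\,,\qquad v_0(k)=0\,.
\]
The metric $h_X$ is the diagonal harmonic metric of determinant one for $q=0$ such that each function $v_j(h_X)+c_j\log\lambda_X$ is constant. One says that $k$ weakly dominates $h_X$ if $v_j(k)\le v_j(h_X)$ for $0<j<r$. By \cite[Theorem 1.5]{LM2}, for every $q$ there is a compatible harmonic metric which weakly dominates $h_X$.

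The following lemma is a form of the domination principle of \cite{Li,LM2}.

\begin{lemma}\label{lem:dom}
Let $k$ be a harmonic metric of determinant one for $A(q)\,dz$, and put $y_j=v_j(k)-v_j(h_X)$. Suppose that $\limsup y_j(z)\le0$ for $0<j<r$ as $z$ leaves every compact subset of $X$. Then $k$ weakly dominates $h_X$.
\end{lemma}

\pf{Proof} Let $F_j$ be the span of $e_1,\dots,e_j$, with $k$--orthogonal projection $\pi_j$. The matrix $A=A(q)$ maps $F_{j-1}$ into $F_j$, and $Ae_j\in e_{j+1}+F_j$. Writing $v_j=v_j(k)$, we get from (\ref{eq:log}) and (\ref{eq:proj})
\[
\dd v_j\ge-|\pi_j^\perp A\pi_j|_k^2=-e^{v_{j+1}+v_{j-1}-2v_j}\,.
\]
For $h_X$ and $q=0$ equality holds. Subtraction gives
\[
\dd y_j\ge b_j\big(1-e^{y_{j+1}+y_{j-1}-2y_j}\big)
\]
with positive functions $b_j$, where $y_0=y_r=0$. Suppose that $M=\max_{0<j<r}\sup_Xy_j/c_j$ is positive. Then it is attained for some $j$ at some point of $X$. There $y_{j+1}+y_{j-1}-2y_j\le-2M$, so $\dd y_j>0$ at a maximum of $y_j$. This is impossible. \eop

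\pf{Proof of Theorem \ref{thm:unique}} All the properties in question are preserved under pullback by a covering map. It therefore suffices to give an example on $X=\D\setminus\{0\}$. Here $\lambda_X$ is a constant multiple of $1/(|z|\log(1/|z|))$.

\smallskip

{\it The Higgs field.} Let $\mu=-(3+4+\dots+r)/2$. In the characteristic polynomial of $A(q)$, the coefficient of $x^{r-j}$ is $-(r-j+1)q_j$ plus a polynomial in $q_2,\dots,q_{j-1}$. Hence there are polynomials $p=(p_2,\dots,p_r)$ in $z$ such that $A(p)$ has the characteristic polynomial
\[
\big((x-\mu)^2-z^4\big)(x-3)\cdots(x-r)\,.
\]
Its roots are distinct for $z\in X$. Put $q_j=z^{-2j}p_j$. In the frame $\varepsilon_a=z^{-(r+1-2a)}e_a$ the endomorphism $A(q)$ has the matrix $z^{-2}A(p)$, and the matrix of $C$ is unchanged. We use this frame to extend the bundle to $\D$.

Over $\D$, the spectral projections of $A(p)$ split the bundle $C$--orthogonally into a subbundle $V$ of rank two, belonging to the eigenvalues $\mu\pm z^2$, and $r-2$ eigenlines. Since $\D$ is simply connected, the eigenlines have holomorphic generators $w_3,\dots,w_r$ with $C(w_a,w_a)=1$. Likewise the two isotropic lines of $V$ have holomorphic generators $w_1,w_2$ with $C(w_1,w_2)=1$.

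The endomorphism $N=(A(p)-\mu)|_V$ is self--adjoint for $C$ and trace free. Thus $Nw_2=\alpha w_1$ and $Nw_1=\alpha'w_2$ with $\alpha\alpha'=z^4$. Since $A(p(0))$ has a cyclic vector, $N(0)\ne0$. After exchanging $w_1$ and $w_2$ if necessary, $\alpha$ has no zeros in $\D$. Replacing $w_1$ by $\alpha^{1/2}w_1$ and $w_2$ by $\alpha^{-1/2}w_2$, we arrive at
\[
Nw_2=w_1\,,\qquad Nw_1=z^4w_2\,.
\]

{\it Model metrics at the puncture.} For $0<\beta<1$ define $u$ on $X$ by
\[
e^{u}=|z|^2\,\frac{\beta|z|^{\beta-1}}{1-|z|^{2\beta}}\,.
\]
This is Liouville's solution of (\ref{eq:gauss}) for $\gamma=z^{-2}$ with developing map $z^\beta$. Let $m_\beta$ be the metric with matrix $\diag(e^u,e^{-u},1,\dots,1)$ in the frame $(w_a)$. It is compatible with $C$, and in this frame
\[
R_{m_\beta}-[A(q),A(q)^{*m_\beta}]=|z|^4e^{-2u}\diag(1,-1,0,\dots,0)\,.
\]
The right side is $O(|z|^{2-2\beta})$ as $z\to0$.

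\smallskip

{\it The harmonic metrics.} Let $h$ be a compatible harmonic metric for $q$ which weakly dominates $h_X$. Choose a smooth real function $\chi$ with $\chi=1$ for $|z|\le1/3$ and $\chi=0$ for $|z|\ge2/3$, and put $h_\beta=h\,(h^{-1}m_\beta)^\chi$. The positive endomorphism $h^{-1}m_\beta$ preserves $C$, and so do its real powers. Hence $h_\beta$ is compatible with $C$, cf.~\cite[\S2.1]{LM1}.

By (\ref{eq:proj}), $h_\beta$ is almost harmonic of type $(0,\kappa)$, where
\[
\kappa=r\,\big|R_{h_\beta}-[A(q),A(q)^{*h_\beta}]\big|_{h_\beta}\,.
\]
This function is bounded and locally Lipschitz on $X$, and it vanishes for $|z|\ge2/3$. So its potential $P$ in (\ref{eq:green}) is bounded and tends to zero as $|z|\to1$. Theorem \ref{thm:exist} provides a compatible harmonic metric $k_\beta$ on $X$ with $\delta(h_\beta,k_\beta)\le P$. Near the origin $|w_1|^2_{k_\beta}$ is comparable to $|z|^{1+\beta}$. Hence no two of the metrics $k_\beta$ are mutually bounded.

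\smallskip

{\it Domination.} Let $y_j=v_j(k_\beta)-v_j(h_X)$. By (\ref{eq:max}), $v_j(k_\beta)\le v_j(h_\beta)+c_jP$. Since $h_\beta=h$ near the unit circle, $\limsup y_j\le0$ as $|z|\to1$. Near the origin we have
\[
e_1\wedge\dots\wedge e_j=z^{c_j}\,\varepsilon_1\wedge\dots\wedge\varepsilon_j\,,\qquad
|\varepsilon_1\wedge\dots\wedge\varepsilon_j|^2_{m_\beta}=O(e^{-u})=O(|z|^{-1-\beta})\,.
\]
Therefore
\[
e^{y_j}=O\big(|z|^{2c_j-1-\beta}\lambda_X^{c_j}\big)=O\big(|z|^{c_j-1-\beta}\big)\,.
\]
This tends to zero because $c_j\ge r-1\ge2$. By Lemma \ref{lem:dom}, each $k_\beta$ weakly dominates $h_X$. \eop

\section{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:nev}}\label{sec:final}

\pf{Proof of Theorem \ref{thm:main}} It is enough to construct $h_t$, since $t$ may be replaced by $1/t$. The inequalities (\ref{eq:sharp}) say precisely that $\delta(h,h_t)\le|\log|t||$. For noncompact $X$ this is Corollary \ref{cor:mult} with $f=t$ and $L=|\log|t||$.

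Let $X$ be compact and let $x\in X$. The noncompact case gives $h_t$ on the parabolic surface $X\setminus\{x\}$. By Theorem \ref{thm:HS}, $(E,t\theta)$ has a harmonic metric $k$ on $X$. By (\ref{eq:twosided}) and Lemma \ref{lem:parabolic}, $s=k^{-1}h_t$ and $s^{-1}$ are bounded and holomorphic on $X\setminus\{x\}$. They extend across $x$, and so does $h_t=ks$.

For sharpness, let $X$ be compact of genus at least two, with canonical bundle $K$. Take $E=\bigoplus_{a=1}^rK^{(r+1-2a)/2}$ with the Higgs field for $q=0$, which maps each summand to the next one. This Higgs bundle is stable, so harmonic metrics for $\theta$ and for $t\theta$ are unique up to constant factors \cite{Hit,Sim88}. The hyperbolic metric induces a diagonal harmonic metric $h=\bigoplus h_a$. Substitution in (\ref{eq:hitchin}) shows that $\bigoplus|t|^{r+1-2a}h_a$ is harmonic for $t\theta$. It has determinant $\det h$, so it is the only candidate for $h_t$. It gives equality in (\ref{eq:sharp}) for every $j$. \eop

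\pf{Proof of Corollary \ref{cor:action}} By Lemma \ref{lem:parabolic}, the isomorphism class of $(E,t\theta,h_t)$ is determined by the requirement that $h_t$ and $h$ be mutually bounded. Mutual boundedness is transitive, which gives the group law.

Let $|t|\ge1$. By (\ref{eq:twosided}), every endomorphism $B$ satisfies $|B|_{h_t}\ge|t|^{-(r-1)}|B|_h$. Hence $|(tA)^m|_{h_t}\ge|A^m|_h$ for $m\ge r-1$. Monotonicity along the whole orbit follows from the group law. \eop

The proof of Theorem \ref{thm:nev} needs a function in ${\cal A}_1^2$ which is nearly as large as $1/(1-|z|)$ on a sparse sequence of circles.

\begin{lemma}\label{lem:lacunary}
Let $F\not\equiv0$ be analytic on $\D$ and suppose that its zeros violate the Blaschke condition. Then there is a function $a\in{\cal A}_1^2$ with $|a(z)|\le2/(1-|z|)$ such that
\[
(1-|z|)^2\,|a(z)|^2\,|F(z)|\,e^{u(z)}
\]
is unbounded for every real--valued subharmonic function $u$ on $\D$.
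\end{lemma}

\pf{Proof} By Jensen's formula, the mean $J(\rho)$ of $\log|F|$ over $|z|=\rho$ tends to $+\infty$ as $\rho\to1$. Put
\[
a(z)=\sum_{\nu=1}^\infty\frac{n_\nu}{\nu}\,z^{n_\nu}\,,\qquad\rho_\nu=e^{-1/n_\nu}\,.
\]
Here $n_0=1$, and the integers $n_\nu$ are chosen successively so large that
\[
J(\rho_\nu)\ge\nu\,,\qquad n_\nu\ge100\,\nu\,n_{\nu-1}\,,\qquad n_\nu e^{-n_\nu/n_{\nu-1}}\le2^{-\nu}\,.
\]
Since $\iint_\D(1-|z|^2)|z|^{2n}d\sigma\le\pi/n^2$, we have $a\in{\cal A}_1^2$. Since $n_\nu\le2(n_\nu-n_{\nu-1})$, we have $|a(z)|\le2\sum_{n\ge1}|z|^n\le2/(1-|z|)$.

On the circle $|z|=\rho_\nu$ the $\nu$--th term of the series has modulus $n_\nu/(e\nu)$. The earlier terms contribute at most $2n_{\nu-1}$ and the later ones at most $1$. So $|a|\ge n_\nu/(3\nu)$ there, and hence $(1-|z|)|a|\ge1/(6\nu)$. The logarithm of the function in the lemma therefore has mean at least $\nu-2\log(6\nu)+u(0)$ on this circle. This tends to $+\infty$. \eop

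\pf{Proof of Theorem \ref{thm:nev}}

(a) $\Rightarrow$ (b): Write $f=f_1/f_2$ with analytic functions $f_1,f_2$ of modulus at most one. Then $L=-\log|f_1f_2|$ is a superharmonic majorant of $|\log|f||$. Apply Corollary \ref{cor:mult} to $\theta$ and $f$, and then to $f\theta$ and $1/f$.

\smallskip

(b) $\Rightarrow$ (c): This is a special case.

\smallskip

(c) $\Rightarrow$ (a): We first prove the following claim.

\smallskip

{\it Let $g$ be analytic on $\D$ with $|fg|\le1$, let $\eta\in\C$, and suppose that $F=f^2(1-\eta g)\not\equiv0$. Then the zeros of $F$ satisfy the Blaschke condition.}

\smallskip

Suppose they do not, and let $a$ be given by Lemma \ref{lem:lacunary}. Put
\[
A=a\begin{pmatrix}0&1&\eta\\0&g&1\\0&0&0\end{pmatrix},\qquad
N=\begin{pmatrix}0&0&1\\0&0&0\\0&0&0\end{pmatrix},\qquad B=fA\,.
\]
By Corollary \ref{cor:bergman}, $A\,dz$ has a harmonic metric. By (c), $B\,dz$ has a harmonic metric $k$. The eigenvalues of $B$ are $0,0,afg$, and $|afg|\le2/(1-|z|)$. Theorem \ref{thm:facts}\,(c), applied on the disk of radius $(1-|z|)/2$ about $z$, shows that $(1-|z|)|B|_k$ is bounded. Matrix multiplication gives
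\[
B^2-afg\,B=a^2F\,N\,,\qquad BN=NB=0\,.
\]
By the first identity, $(1-|z|)^2|a|^2|F|\,|N|_k$ is bounded. By the second and Lemma \ref{lem:commute}, $u=\log|N|_k$ is subharmonic. This contradicts Lemma \ref{lem:lacunary} and proves the claim.

Taking $g=0$, we see that the zeros of $f$ satisfy the Blaschke condition. Hence $f=bf_0$ with a Blaschke product $b$ and a zero--free analytic function $f_0$. If $f_0$ is constant we are done. Otherwise we take $g=1/f_0$ and find that the zeros of $f_0-\eta$ satisfy the Blaschke condition for every $\eta\in\C$.

The rest is a classical averaging argument of value distribution theory. By Jensen's formula, the Borel function
\[
I(\eta)=\sup_{0<\rho<1}\frac1{2\pi}\int_0^{2\pi}\log|f_0(\rho e^{i\varphi})-\eta|\,d\varphi
\]
is finite for every $\eta$. So $I\le M$ on some Borel set $S\subset\D$ of positive area. The potential $w\mapsto\iint_S\log|w-\eta|\,d\sigma_\eta$ is continuous and equals $\sigma(S)\log|w|+o(1)$ at infinity. It is therefore at least $\sigma(S)\log^+|w|-M'$ for some constant $M'$. Fubini's theorem now gives
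\[
\frac1{2\pi}\int_0^{2\pi}\log^+|f_0(\rho e^{i\varphi})|\,d\varphi\le M+\frac{M'}{\sigma(S)}\,,\qquad0<\rho<1\,.
\]
Thus $f_0\in{\cal N}$, and so $f\in{\cal N}$. \eop

We close with two remarks. By the last assertion of Theorem \ref{thm:exist}, on a noncompact surface $h_t$ can be chosen compatible with a given symmetric pairing whenever $h$ is. So the conjecture of Li and Mochizuki also holds for harmonic bundles with real monodromy.

If $X$ is not parabolic, Theorem \ref{thm:main} still gives an action of $\C^*$ on harmonic bundles modulo mutual boundedness. We have obtained $h_t$ only along a subsequence of Dirichlet problems, and we do not know whether the whole sequence converges in this case.

\begin{thebibliography}{99}

\bibitem{BB} O.~Biquard and P.~Boalch, Wild non-abelian Hodge theory on curves, {\it Compos.~Math.}~{\bf 140} (2004), 179--204.

\bibitem{DL1} S.~Dai and Q.~Li, On cyclic Higgs bundles, {\it Math.~Ann.}~{\bf 376} (2020), 1225--1260.

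\bibitem{DL2} S.~Dai and Q.~Li, Harmonic metrics of generically regular nilpotent Higgs bundles over non-compact surfaces, arXiv:2412.14429.

\bibitem{Don} S.~K.~Donaldson, Boundary value problems for Yang--Mills fields, {\it J.~Geom.~Phys.}~{\bf 8} (1992), 89--122.

\bibitem{DI} P.~Dupuis and H.~Ishii, On Lipschitz continuity of the solution mapping to the Skorokhod problem, with applications, {\it Stochastics Stochastics Rep.}~{\bf 35} (1991), 31--62.

\bibitem{Fuj} H.~Fujioka, Harmonic metrics for Higgs bundles of rank 3 in the Hitchin section, arXiv:2403.07258.

\bibitem{Hit} N.~J.~Hitchin, The self-duality equations on a Riemann surface, {\it Proc.~London Math.~Soc.}~{\bf 55} (1987), 59--126.

\bibitem{Hu} T.~Hu, Pointwise energy monotonicity for stable Higgs bundles, arXiv:2609.35278.

\bibitem{Kra} D.~Kraus, Critical sets of bounded analytic functions, zero sets of Bergman spaces and nonpositive curvature, {\it Proc.~London Math.~Soc.}~{\bf 106} (2013), 931--956. Numbering as in the arXiv version.

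\bibitem{Li} Q.~Li, Harmonic maps for Hitchin representations, {\it Geom.~Funct.~Anal.}~{\bf 29} (2019), 539--560.

\bibitem{LM1} Q.~Li and T.~Mochizuki, Harmonic metrics of generically regular semisimple Higgs bundles on non-compact Riemann surfaces, arXiv:2210.08215.

\bibitem{LM2} Q.~Li and T.~Mochizuki, Higgs bundles in the Hitchin section over non-compact hyperbolic surfaces, arXiv:2307.03365.

\bibitem{Moc16} T.~Mochizuki, Asymptotic behaviour of certain families of harmonic bundles on Riemann surfaces, {\it J.~Topol.}~{\bf 9} (2016), 1021--1073.

\bibitem{Moc21} T.~Mochizuki, Good wild harmonic bundles and good filtered Higgs bundles, {\it SIGMA} {\bf 17} (2021), 068, 66 pp.

\bibitem{NR} L.~Ni and H.~Ren, Hermitian--Einstein metrics for vector bundles on complete K\"ahler manifolds, {\it Trans.~Amer.~Math.~Soc.}~{\bf 353} (2001), 441--456.

\bibitem{Sim88} C.~T.~Simpson, Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization, {\it J.~Amer.~Math.~Soc.}~{\bf 1} (1988), 867--918.

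\bibitem{Sim90} C.~T.~Simpson, Harmonic bundles on noncompact curves, {\it J.~Amer.~Math.~Soc.}~{\bf 3} (1990), 713--770.

\bibitem{Sim92} C.~T.~Simpson, Higgs bundles and local systems, {\it Publ.~Math.~Inst.~Hautes \'Etudes Sci.}~{\bf 75} (1992), 5--95.

\bibitem{Wei} H.~F.~Weinberger, Invariant sets for weakly coupled parabolic and elliptic systems, {\it Rend.~Mat.}~{\bf 8} (1975), 295--310.

\end{thebibliography}

\end{document}
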